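\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
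\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Equivariant Hodge theory via torus fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Halpern-Leistner and Pomerleano on smooth quotient stacks $X/G$ with a complete KN stratification. The noncommutative motive of such a stack is a summand of countably many copies of the motive of a smooth projective variety, its noncommutative Hodge--de Rham sequence degenerates, and the equivariant topological $K$-theory of $X$ carries a pure Hodge structure. We obtain the variety directly, as the fixed locus of a torus on a compactification. This removes Deligne--Mumford stacks, partial desingularization and destackification from the proof.
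\end{abstract}

\maketitle

A quotient stack $X/G$ is rarely proper, and its category of perfect complexes is rarely smooth. Halpern-Leistner and Pomerleano \cite{HLP} showed that $\Perf(X/G)$ nevertheless has the Hodge theory of a smooth projective variety when $X$ is smooth and has a \emph{complete KN stratification}. This is a stratification of the kind produced by geometric invariant theory, whose pieces retract onto stacks with projective good quotients (Definition~\ref{def:KN}). The purpose of this note is to give a direct proof of their theorem, which we state in three parts.

\subsection*{Degeneration and motives}

Let $G$ be a linear algebraic group over a field $k$ of characteristic $0$, and let $X$ be a smooth $G$-quasi-projective scheme with a complete KN stratification.

\begin{thmx}[{\cite[\S1.4]{HLP}}; Corollary~\ref{cor:degeneration}]\label{thm:A}
The noncommutative Hodge--de Rham spectral sequence of $\Perf(X/G)$ degenerates at $E_1$.
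\end{thmx}

This follows from a statement about Tabuada's universal additive invariant $\cU_k$.

\begin{thmx}[{\cite[\S1.2]{HLP}}; Theorem~\ref{thm:motive}]\label{thm:B}
For some smooth projective variety $Y$, the motive $\cU_k(\Perf(X/G))$ is a direct summand of $\cU_k(\Perf(Y))^{\oplus\bN}$.
\end{thmx}

The stratification reduces Theorem~\ref{thm:B} to the case where $X/G$ has a projective good quotient. Then $X/G$ is the semistable part of $\bar X/\GL_n$ for a smooth projective $\bar X$. Let $T\subset B\subset \GL_n$ be the diagonal and upper triangular subgroups, and write $\preceq$ for ``is a motivic retract of''. The proof is the chain
\[
X/G\;\cong\;\bar X^{ss}/\GL_n\;\preceq\;\bar X/\GL_n\;\preceq\;\bar X/B\;\preceq\;\bar X^T\times BT .
\]
The last step holds because the Bia\l ynicki-Birula decomposition of $\bar X$ is a KN stratification for the group $B$ with no semistable part. So we may take $Y=\bar X^T$.

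\begin{ex*}
The stack $B\mu_r$ is the quotient of $\Gm$ by $\GL_1$ acting with weight $r$. Here $\bar X=\bP^1$, and $Y$ consists of two points.
\end{ex*}

\begin{rem*}
The proof in \cite{HLP} is an induction on the rank of $G$, in four cases. It uses Kirwan's partial desingularization to reach Deligne--Mumford stacks, and destackification \cite{BLS} to reach a variety. Our observation is that the chain above replaces all of this. Its individual links are known. The splitting along a stratum is due to Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov \cite{BFK}. The compactification is due to Teleman \cite[Lemma 6.1]{Te}, whose proof of commutative degeneration also reduces to projective varieties. Both are used in \cite{HLP}, and we include proofs of both. That paper also notes, in an example, that Bia\l ynicki-Birula decompositions are KN stratifications for groups such as $B$; for their use with Chow motives see \cite{Br}. We do not need the finer semiorthogonal decompositions of \cite{SVdB,BPT}, or reduction modulo $p$, which Kubrak and Prikhodko \cite{KP} use for the commutative spectral sequence.
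\end{rem*}

\subsection*{Topological $K$-theory and purity}

Now let $k=\bC$, and let $G$ be the complexification of a compact Lie group $M$. Write $I_\X$ for the derived inertia stack of $\X=X/G$.

\begin{thmx}[{\cite[\S2.4]{HLP}}; Theorem~\ref{thm:hodge}]\label{thm:C}
The Chern character identifies $K^n_M(X^{an})\otimes\bC$ with $HP_{-n}(\Perf(\X))$. The Hodge filtration makes $K^n_M(X^{an})$ a pure $\Rep(M)$-linear Hodge structure of weight $n$, functorially in $X$, and $\gr^p\cong H^{n-2p}(I_\X,\cO)$ canonically.
\end{thmx}

The comparison with Atiyah--Segal $K$-theory runs along the same chain. It uses the Euler class argument of Atiyah and Bott \cite{AB}, brought to $K$-theory by Harada and Landweber \cite{HaLa}, in place of the Riemann--Roch formalism of \cite[\S2.1]{HLP}.

Section~\ref{sec:semi}, which is not needed for Theorems~\ref{thm:A}--\ref{thm:C}, proves the variant of Theorem~\ref{thm:B} for semi-complete stratifications. We do not revisit the other results of \cite{HLP}, such as those on matrix factorizations or on the $K$-theory of singular or incomplete quotients.

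\subsection*{Conventions}

Schemes are of finite type over $k$. A $G$-scheme is \emph{$G$-quasi-projective} if it has an equivariant ample line bundle. Functors, including $\Hom$, are derived, and dg-functors are taken in the Morita homotopy category. A \emph{good quotient} is a map $q\colon X/G\to Q$ such that $q_*$ is exact on quasi-coherent sheaves and $q_*\cO=\cO_Q$.

\section{The motive of a quotient stack}

An \emph{additive invariant} of dg-categories is a Morita invariant functor to a stable category that preserves filtered colimits and sends semiorthogonal decompositions to direct sums. Every such functor factors through $\cU_k$ \cite{Ta}. We write $\cA\preceq\cB$ if there are dg-functors $\cA\to\cB\to\cA$ whose composite induces the identity of $\cU_k(\cA)$. This relation is transitive and compatible with direct sums. In formulas involving $\preceq$, a stack stands for its category of perfect complexes.

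There are two sources of such relations. First, if $\cA=\langle\cA_i\rangle$ is a possibly infinite semiorthogonal decomposition, then the inclusions and projections give $\cA\preceq\bigoplus\cA_i\preceq\cA$. Second, by the projection formula,
\begin{equation}\label{eq:projection}
\X\preceq\X'\quad\text{if there is a map $p\colon\X'\to\X$ such that $p_*$ preserves $\Perf$ and $p_*\cO=\cO$.}
\end{equation}

\subsection{KN stratifications}

Let $X$ be smooth and $G$-quasi-projective, and put $\X=X/G$. Consider a cocharacter $\lambda$ of $G$, an open subgroup $L$ of its centralizer, and an $L$-stable open subscheme $Z\subset X^\lambda$. Put
\[
Z^+=\{x\in X: \lim_{t\to0}\lambda(t)x\in Z\},\qquad
P=\{g\in G:\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\in L\}=R\rtimes L .
\]
The scheme $Z$ is smooth, and the limit map $Z^+\to Z$ is smooth and affine \cite{BB}. It is equivariant for $P\to L$.

\begin{defn}[{\cite[\S1]{Te}, \cite[\S2.1]{HL}}]\label{def:KN}
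If $G\times_PZ^+\to X$ is a closed immersion, its image $S$ is a \emph{closed KN stratum} with \emph{center} $\Z=Z/L$. A \emph{KN stratification} is a chain of invariant open subschemes $X_0\subset\dots\subset X_r=X$ such that $X_i\setminus X_{i-1}$ is a closed KN stratum of $X_i$, with center $\Z_i=Z_i/L_i$. Put $\Z_0=X_0/G$, which may be empty. The stratification is \emph{complete} (resp.\ \emph{semi-complete}) if $\Z_0,\dots,\Z_r$ have good quotients that are projective (resp.\ projective over an affine scheme).
\end{defn}

Replacing $L_i$ by $L_i/\lambda_i(\Gm)$, as in \cite{HLP}, does not change the good quotient. After subdividing the strata, we may and do assume that their centers are connected.

We use the following basic result of geometric invariant theory. Call $X$ \emph{polarized} if it is smooth, is equipped with an equivariant ample line bundle, and is projective over an affine scheme on which $G$ acts trivially.

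\begin{thm}[{\cite[\S\S12--13]{Ki}; see \cite[(1.1)]{Te}, \cite[\S2.1]{HL}}]\label{thm:GIT}
Let $G$ be split, connected and reductive, and let $X$ be polarized. Then $X^{ss}$ has a good quotient, projective over the affine base, and $X$ has a KN stratification with $X_0=X^{ss}$. Each $\lambda_i$ is a nontrivial cocharacter of a split maximal torus, and $Z_i$ is the semistable locus of a component $\bar Z_i$ of $X^{\lambda_i}$ for an $L_i$-equivariant ample bundle. In particular, the stratification is complete if $X$ is projective.
\end{thm}

The references work over an algebraically closed field. For an equivariant embedding $X\subset\bP(V)\times\bA^m$, the strata are cut out by those of $\bP(V)$. These are constructed from the weights of the split torus on $V$, so they are defined over $k$.

\subsection{Removing a stratum}

Fix a closed KN stratum. Write $\cS=S/G=Z^+/P$ and $\X^\circ=\X\setminus\cS$, and let $i\colon\cS\to\X$ and $\pi\colon\cS\to\Z$ be the natural maps. The inclusion $Z\subset Z^+$ gives a section of $\pi$. Since $\lambda$ is central in $L$ and fixes $Z$, we have $\Perf(\Z)=\bigoplus_{w\in\bZ}\Perf(\Z)_w$, graded by $\lambda$-weight. For a complex $F$ on $\X$ or $\cS$, let $F_w$ be the weight $w$ part of $F|_\Z$. The \emph{weights of $F$} are the $w$ with $F_w\neq0$.

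\begin{prop}[\cite{HL,BFK}]\label{prop:window}
The functor $j=i_*\pi^*$ embeds each $\Perf(\Z)_w$ as a full subcategory $\cC_w$ of $\Perf(\X)$. There is a semiorthogonal decomposition
\[
\Perf(\X)=\langle\dots,\cC_{-2},\cC_{-1},\cW,\cC_0,\cC_1,\dots\rangle
\]
such that restriction $\cW\to\Perf(\X^\circ)$ is an equivalence. Consequently, for any KN stratification,
\begin{equation}\label{eq:split}
\X\;\preceq\;\Z_0\oplus\dots\oplus\Z_r\;\preceq\;\X .
\end{equation}
\end{prop}

The proof rests on one weight computation, which goes back to \cite[\S2]{Te}.

\begin{lem}\label{lem:weights}
If $A\in\Perf(\cS)$ has weights $\geq w$ and $A'\in\Perf(\cS)$ has weights $\leq w$, then restriction gives $\Hom_\cS(A,A')\cong\Hom_\Z(A_w,A'_w)$.
\end{lem}

\begin{proof}
The complex $C=A^\vee\otimes A'$ has weights $\leq0$. Only weight $0$ contributes to $R\Gamma(\Z,-)$, so we must show that the weight $0$ part of $\pi_*C$ is $C_0$. Represent $C$ by a bounded complex of $P$-equivariant vector bundles on $Z^+$, viewed as sheaves on $Z$. Then $\pi_*C$ is the complex of derived $R$-invariants. It is computed by the normalized cobar complex $C\otimes\mathfrak m^{\otimes\bullet}$, where $\mathfrak m\subset\cO(R)$ is the augmentation ideal. Both $\mathfrak m$ and the ideal $J$ of $Z$ in $Z^+$ have strictly negative weights. Filtering by cobar degree and by powers of $J$ therefore gives a filtration that is finite in each weight, with graded pieces
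\[
C|_Z\otimes\Sym^a(J/J^2)\otimes\mathfrak m^{\otimes b},\qquad a,b\geq0 .
\]
Only the piece $a=b=0$ can have cohomology in weight $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Along $Z$, the tangent bundle of $Z^+$ is the part of $T_X$ of weight $\geq0$. So the conormal bundle $N^\vee$ of $S$ has positive weights. Let $c$ be its rank and $\eta\geq 0$ the weight of its determinant. Then $i^!=i^*(-)\otimes\det N[-c]$ lowers weights by $\eta$. The Koszul filtrations of the functors $i^*i_*$ and $i^!i_*$ have graded pieces
\begin{equation}\label{eq:koszul}
(-)\otimes\Lambda^pN^\vee[p]\qquad\text{and}\qquad(-)\otimes\Lambda^pN[-p],\qquad 0\leq p\leq c,
\end{equation}
respectively. Hence if $E\in\Perf(\Z)_w$, then $jE$ has weights in $[w,w+\eta]$, and the counit $i^*jE\to\pi^*E$ and the unit $\pi^*E\to i^!jE$ are isomorphisms in weight $w$. For $F\in\Perf(\X)$, adjunction and Lemma~\ref{lem:weights} give
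\begin{align}
\Hom(F,jE)&=\Hom(F_w,E)&&\text{if $F$ has weights $\geq w$},\label{eq:out}\\
\Hom(jE,F)&=\Hom(E,(i^!F)_w)&&\text{if $F$ has weights $\leq w+\eta$}.\label{eq:in}
\end{align}
Let $\cW$ consist of the complexes with weights in $[0,\eta-1]$.

\emph{Semiorthogonality.} By \eqref{eq:out}, $j$ is fully faithful on $\Perf(\Z)_w$, and $\Hom(\cC_v,\cC_w)=0$ for $v>w$, and $\Hom(\cW,\cC_w)=0$ for $w<0$. By \eqref{eq:in}, $\Hom(\cC_w,\cW)=0$ for $w\geq0$.

\emph{Generation.} Let $F$ have weights in $[a,b]$, with $a\leq0$ and $b\geq\eta-1$. If $a<0$, then \eqref{eq:out} gives a map $F\to j(F_a)$ that is an isomorphism in weight $a$. Since $a+\eta\leq b$, its cone has weights in $[a+1,b]$. If $b\geq\eta$, then \eqref{eq:in} gives a map $j((i^!F)_{b-\eta})\to F$ that is an isomorphism in weight $b$. Since $b-\eta\geq a$, its cone has weights in $[a,b-1]$. After finitely many steps we reach $\cW$.

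\emph{Restriction.} Every bounded coherent complex on $\X^\circ$ extends to $\X$, and the $\cC_w$ restrict to zero. So $\cW\to\Perf(\X^\circ)$ is essentially surjective. For $F,F'\in\cW$, the fiber of $\Hom_\X(F,F')\to\Hom_{\X^\circ}(F,F')$ is $\varinjlim_m\Hom(F\otimes\cO/I^m,F')$, where $I$ is the ideal of $S$. Each term is a finite extension of complexes $\Hom_\cS(i^*F\otimes\Sym^lN^\vee,\,i^!F')$. These vanish by Lemma~\ref{lem:weights}, because the source has weights $\geq0$ and the target has weights $<0$.

Removing the strata one at a time gives \eqref{eq:split}.
\end{proof}

\subsection{Reduction to a torus fixed locus}

\begin{thm}\label{thm:motive}
If $X$ is smooth and $G$-quasi-projective with a complete KN stratification, then $X/G\preceq Y^{\oplus\bN}$ for a smooth projective variety $Y$.
\end{thm}

We need the following form of Teleman's compactification \cite[Lemma 6.1]{Te}.

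\begin{lem}\label{lem:compactify}
Let $X$ be smooth and $G$-quasi-projective, with a good quotient $Q$ that is projective over an affine scheme. Embed $G$ in $\GL_n$. Then $\GL_n\times_GX=\bar X^{ss}$ for a polarized $\GL_n$-scheme $\bar X$ that is projective over $Q$. In particular $X/G\cong\bar X^{ss}/\GL_n$.
\end{lem}

\begin{proof}
Replace $(X,G)$ by $(\GL_n\times_GX,\GL_n)$. Pushforward along $X\to X/G\to Q$ is exact, so by Serre's criterion $X=\operatorname{Spec}_Q\cA$ for an $\cO_Q$-algebra $\cA$. Choose an invariant coherent subsheaf $\cF\subset\cA$ that contains $1$ and generates $\cA$. Then $\operatorname{Proj}_Q\bigoplus_m\cF^m$ is reduced and projective over $Q$. It contains $X$ as the complement of an effective Cartier divisor $D$, which is ample relative to $Q$ and is cut out by an invariant section.

Such a divisor persists when we blow up an invariant subscheme supported on $D$: take a large multiple of the pullback of $D$ and subtract the exceptional divisor. The singularities lie on $D$, so they can be resolved by such blow-ups \cite[Theorem 3.36, Proposition 3.9.1]{Ko}. We obtain a smooth $G$-scheme $\bar X$, a projective map $q\colon\bar X\to Q$, and a $q$-ample divisor $D=\{t=0\}$ with $t$ invariant and $\bar X\setminus D=X$.

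For $H$ sufficiently ample on $Q$, the bundle $\cL=\cO(D)\otimes q^*H$ is ample. If $s$ is an invariant section of $\cL^m$, then $s/t^m$ is an invariant section of $q^*H^m$ over the dense open set $X$, so it comes from $Q$. Thus the invariant sections of $\cL^m$ are exactly the $t^mq^*h$ with $h\in\Gamma(Q,H^m)$. As $m>0$ varies, their common zero locus is $D$.
\end{proof}

\begin{lem}\label{lem:BB}
Let $\bar X$ be a smooth projective $\GL_n$-scheme. As a $B$-scheme, it has a KN stratification with empty open part whose centers are $Z\times BT$, for $Z$ the components of $\bar X^T$.
\end{lem}

\begin{proof}
Take $\lambda(t)=\operatorname{diag}(t^{a_1},\dots,t^{a_n})$ with $a_1>\dots>a_n$ general, so that $\bar X^\lambda=\bar X^T$. By Bia\l ynicki-Birula's theorem (see \cite[\S3]{Br} for arbitrary fields), the attracting sets $Z^+$ of the components are locally closed and cover $\bar X$. They can be ordered so that each is closed in the complement of its predecessors. For the group $G=B$ we have $L=T$ and $P=B$. Hence $G\times_PZ^+=Z^+$, and Definition~\ref{def:KN} is satisfied.
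\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motive}]
Suppose first that $X/G$ has a projective good quotient. Then the scheme $\bar X$ of Lemma~\ref{lem:compactify} is projective, and
\[
X/G\;\cong\;\bar X^{ss}/\GL_n\;\preceq\;\bar X/\GL_n\;\preceq\;\bar X/B\;\preceq\;\bar X^T\times BT .
\]
The first $\preceq$ is \eqref{eq:split} for the stratification of Theorem~\ref{thm:GIT}. The second is \eqref{eq:projection} for the flag bundle $\bar X/B\to\bar X/\GL_n$. The third is \eqref{eq:split} for the stratification of Lemma~\ref{lem:BB}. The scheme $Y=\bar X^T$ is smooth and projective, and $\Perf(Y\times BT)$ is a sum of copies of $\Perf(Y)$ indexed by the characters of $T$.

In general, apply this to $\Z_0,\dots,\Z_r$, take the disjoint union of the resulting schemes, and use \eqref{eq:split}. To make $Y$ connected, replace it by the blow-up of a large projective space along $Y$, which has $\Perf(Y)$ as a semiorthogonal factor \cite{Or}.
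\end{proof}

\subsection{Degeneration}\label{sec:degeneration}

Let $C_\bullet(\cA)$ be the Hochschild complex of a dg-category, with differential $b$ and Connes operator $\mathsf B$. This mixed complex is an additive invariant \cite{Ke,Ta}. With $u$ of homological degree $-2$, put
\[
C^-_\bullet=(C_\bullet[\![u]\!],\,b+u\mathsf B),\qquad C_\bullet^{per}=C^-_\bullet[u^{-1}],\qquad HP_*=H_*(C^{per}_\bullet).
\]
The subcomplexes $u^pC^-_\bullet$ define the Hodge filtration $F^pHP_*$ and the noncommutative Hodge--de Rham spectral sequence. The category $\cA$ has the \emph{degeneration property} if $H_*(C^-_\bullet/u^m)$ is flat over $k[u]/u^m$ for all $m$. In that case the spectral sequence degenerates at $E_1$.

\begin{cor}\label{cor:degeneration}
Under the hypotheses of Theorem~\ref{thm:motive}, $\Perf(X/G)$ has the degeneration property.
\end{cor}

\begin{proof}
We have $C_\bullet(\Perf(Y))\simeq\bigoplus_pR\Gamma(Y,\Omega^p_Y)[p]$, with $\mathsf B$ the de Rham differential \cite{Ke,We}. For $Y$ the property is therefore classical Hodge--de Rham degeneration. The construction $C_\bullet\mapsto C^-_\bullet/u^m$ commutes with direct sums, and direct sums and summands of flat modules are flat.
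\end{proof}

\subsection{The semi-complete case}\label{sec:semi}

If $\bar X$ is only projective over an affine scheme, the limits in Lemma~\ref{lem:BB} need not exist for a general linearization datum on the centers, and the stratification of Theorem~\ref{thm:GIT} is a convenient substitute.\footnote{Nothing below depends on this motivation.} In the situation of Lemma~\ref{lem:compactify}, however, the group acts trivially on the affine base. Every orbit then lies in a projective fiber, and the same proof applies.

\begin{thm}\label{thm:semi}
If $X$ is smooth and $G$-quasi-projective with a semi-complete KN stratification, then $X/G\preceq Y^{\oplus\bN}$ for a smooth scheme $Y$ that is projective over an affine scheme. If $\Perf(X/G)$ is a proper dg-category, then $Y$ can be taken projective.
\end{thm}

\begin{proof}
As before, we may assume that $X/G$ has a good quotient $Q$ that is projective over an affine scheme. Let $\bar X$ be as in Lemma~\ref{lem:compactify}. It has a closed equivariant embedding in $\bP(V)\times\bA^m$, with trivial action on $\bA^m$. Lemma~\ref{lem:BB} stratifies $\bP(V)$ by attracting sets. Their preimages in $\bar X$ are the attracting sets of the corresponding open and closed pieces of $\bar X^T$, because $\bar X$ is closed and invariant. So the conclusion of Lemma~\ref{lem:BB} holds for $\bar X$. The chain in the proof of Theorem~\ref{thm:motive} now gives the first claim, with $Y=\bar X^T$.

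For the second claim, return to the given stratification, and let $Q_i$ be the good quotient of $\Z_i$. Pullback and Proposition~\ref{prop:window} embed $\Perf(Q_i)$ fully faithfully in $\Perf(X/G)$. If the latter is proper, then $\Gamma(Q_i,\cO)$ is finite dimensional, so $Q_i$ is projective. Thus the stratification is complete, and Theorem~\ref{thm:motive} applies.
\end{proof}

\begin{rem}
This is slightly stronger than the statement in \cite[\S1.2]{HLP}, where in the semi-complete case $Y$ is a Deligne--Mumford stack.
\end{rem}

\section{The Hodge structure on equivariant \texorpdfstring{$K$}{K}-theory}

In this section $k=\bC$. We use the following results of Blanc \cite[Theorem 1.1, Proposition 4.32]{Bl}. There is an additive invariant $K^{top}$ with values in spectra, and a natural Chern character $\ch\colon K^{top}\to C^{per}_\bullet$. For a smooth variety $Y$, the natural map $K^{top}(\Perf(Y))\to K(Y^{an})$ is an equivalence, under which $\ch$ is the usual Chern character, normalized by powers of $2\pi i$.

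\subsection{Comparison with Atiyah--Segal $K$-theory}

Let $X$ be smooth and $G$-quasi-projective, and let $M\subset G$ be a maximal compact subgroup. We abbreviate
\[
A^n(X/G)=\pi_{-n}K^{top}(\Perf(X/G)),\qquad K^n(X/G)=K^n_M(X^{an}).
\]
The manifold $X^{an}$ equivariantly deformation retracts onto a compact manifold with boundary, namely a large sublevel set of a proper, nonnegative, invariant real algebraic function. So the results of \cite{Se} apply. In particular $K^n(X/G)$ is a finite $\Rep(M)$-module \cite[Proposition 5.4]{Se}.

We recall the definition of the comparison map $\rho\colon A^*\to K^*$ from \cite[\S2.1]{HLP}. For a smooth affine scheme $V$, passing from algebraic to topological vector bundles gives a natural map of spectra \cite[\S5]{Th}
\[
K^{alg}(X/G\times V)\longrightarrow K_M(X^{an}\times V^{an})=\operatorname{Map}(V^{an}_+,K_M(X^{an})).
\]
By definition, $K^{top}(\Perf(X/G))$ is obtained from the presheaf on the left by topological realization, for which smooth $V$ suffice \cite[Theorem 1.3]{Bl}, followed by inversion of the Bott element. Adjunction and Bott periodicity give $\rho$. By construction, $\rho$ commutes with pullback, with restriction to subgroups, and with multiplication by equivariant vector bundles. For trivial $G$ it is Blanc's isomorphism.

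We may change presentations freely. Let $H\subset G$ be a closed subgroup. After conjugating $M$, we may assume that it contains a maximal compact subgroup $M_H$ of $H$. By Mostow's theorem \cite{Mo}, $G/H$ deformation retracts $M$-equivariantly onto $M/M_H$. For an $H$-scheme $Z$, this lifts to a retraction of the bundle $G\times_HZ$ onto $M\times_{M_H}Z$. Hence restriction identifies $A^*$, $K^*$ and $\rho$ for $(G\times_HZ)/G$ with those for $Z/H$.

\begin{prop}\label{prop:comparison}
If $X$ has a complete KN stratification, then $\rho\colon A^*(X/G)\to K^*(X/G)$ is an isomorphism.
\end{prop}

\begin{lem}\label{lem:AB}
For a closed KN stratum and $h=A$ or $K$, there is a short exact sequence
\[
0\to h^*(\Z)\xrightarrow{\;j\;}h^*(\X)\to h^*(\X^\circ)\to0,
\]
and $\rho$ is a map between these two sequences.
\end{lem}

\begin{proof}
Put $e=\sum_p(-1)^p[\Lambda^pN^\vee|_\Z]$. In both theories these three terms fit into a long exact sequence in which
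\begin{equation}\label{eq:euler}
j(z)|_\Z=e\cdot z .
\end{equation}
For $A$, this follows from Proposition~\ref{prop:window} and \eqref{eq:koszul}. For $K$, take the sequence of the pair $(X,X\setminus S)$. The Koszul Thom class identifies the relative term with $K^*(S/G)$ \cite[\S3]{Se}. Moreover $K^*(S/G)=K^*(Z^+/P)=K^*(Z/L)$, because $P$ and $L$ share a maximal compact subgroup and $\lambda(t)$, $0\leq t\leq1$, retracts $Z^+$ onto $Z$.

In both theories $h^*(\Z)$ is the direct sum of its $\lambda$-weight spaces, and $e$ is $1$ plus terms of positive weight. Looking at the lowest weight component of $z$ shows that multiplication by $e$ is injective. So $j$ is injective, and the sequences are short exact. It also follows that $j(z)$ is the unique class that vanishes on $\X^\circ$ and satisfies \eqref{eq:euler}. Since $\rho$ preserves these two conditions, it commutes with $j$.
\end{proof}

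\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Let $\bar X$ be a projective polarized $\GL_n$-scheme. For a component $Z$ of $\bar X^T$ we have $h^*(Z\times BT)=h^*(Z)\otimes\Rep(T)$ in both theories, so $\rho$ is bijective for $Z\times BT$ by Blanc's theorem. By Lemmas~\ref{lem:BB} and~\ref{lem:AB}, it is bijective for $\bar X/B$. The map $\bar X/B\to\bar X/\GL_n$ is a tower of projective bundles. By the projective bundle formulas \cite{Or}, \cite[Proposition 3.9]{Se}, the map $\rho$ for $\bar X/B$ is a sum of $n!$ copies of the map $\rho$ for $\bar X/\GL_n$. The latter is therefore bijective.

By Lemma~\ref{lem:AB}, $K^*(\bar X/\GL_n)\to K^*(\bar X^{ss}/\GL_n)$ is surjective. Together with Lemma~\ref{lem:compactify}, this shows that $\rho$ is \emph{surjective} for every smooth quotient stack with a projective good quotient.

This applies to the centers of the unstable strata of $\bar X$. In Lemma~\ref{lem:AB}, if $\rho$ is surjective for $\Z$ and bijective for $\X$, then it is bijective for $\X^\circ$ by the snake lemma. Removing the strata one at a time, we find that $\rho$ is bijective for $\bar X^{ss}/\GL_n$. So it is \emph{bijective} for every smooth quotient stack with a projective good quotient. The general case follows from Lemma~\ref{lem:AB} and the five lemma.
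\end{proof}

\subsection{Purity}

\begin{thm}\label{thm:hodge}
Let $G$ be the complexification of a compact Lie group $M$, let $X$ be smooth and $G$-quasi-projective with a complete KN stratification, and put $\X=X/G$. Then
\[
\ch\circ\rho^{-1}\colon K^n_M(X^{an})\otimes\bC\longrightarrow HP_{-n}(\Perf(\X))
\]
is an isomorphism. The Hodge filtration is a finite filtration by $\Rep(M)$-submodules, compatible with pullback. It defines a pure Hodge structure of weight $n$ on the finite $\Rep(M)$-module $K^n_M(X^{an})$, and $\gr^p_F\cong H^{n-2p}(I_\X,\cO)$ canonically.
\end{thm}

\begin{proof}
Call a dg-category \emph{pure} if for all $n$ the map $\ch\colon\pi_{-n}K^{top}\otimes\bC\to HP_{-n}$ is bijective, the filtration $F$ of $HP_{-n}$ is finite, and $HP_{-n}=F^p\oplus\overline{F^{n+1-p}}$ for all $p$.

Let $Y$ be as in Theorem~\ref{thm:motive}. By Blanc's results and \cite{We},
\[
\pi_{-n}K^{top}(\Perf(Y))\otimes\bQ=\bigoplus_lH^{n+2l}(Y,\bQ(l)),\qquad F^pHP_{-n}=\bigoplus_lF^{p+l}H^{n+2l}(Y,\bC).
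\]
So $\Perf(Y)$ is pure by classical Hodge theory.

Next consider $\cB=\Perf(Y)^{\oplus\bN}$. Both $K^{top}$ and $C_\bullet$ commute with direct sums. In particular, the homology of $C_\bullet(\cB)$ lies in degrees $[-\dim Y,\dim Y]$. Hence any given homology group of $C^{per}_\bullet$ or $u^pC^-_\bullet$ is computed by a subquotient $u^aC^-_\bullet/u^{a'}C^-_\bullet$, with the same $a,a'$ for $\cB$ as for $Y$. These subquotients commute with direct sums. Thus $HP_{-n}(\cB)=HP_{-n}(\Perf(Y))^{\oplus\bN}$ as filtered vector spaces, and $\cB$ is pure.

The dg-functors $\Perf(\X)\to\cB\to\Perf(\X)$ of Theorem~\ref{thm:motive} respect $\ch$ and $F$. Their composite is the identity on $K^{top}$ and on the mixed complex $C_\bullet$, and so on $HP_*$. Therefore $\Perf(\X)$ is pure. With Proposition~\ref{prop:comparison}, this gives the isomorphism and the Hodge structure. Pullback and tensoring with a representation of $G$ are dg-functors that commute with $\rho$, so they preserve $F$.

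Finally, Corollary~\ref{cor:degeneration} identifies $\gr^p_FHP_{-n}$ with $H_{2p-n}(C_\bullet(\Perf(\X)))$. The Hochschild complex is the trace of the identity functor on the quasi-coherent derived category of $\X$. Since $\X$ is a perfect stack, this category is self-dual, with unit $\Delta_*\cO_\X$ and counit $R\Gamma\circ\Delta^*$ \cite[\S\S3--4]{BFN}. The trace is therefore $R\Gamma(\X,\Delta^*\Delta_*\cO_\X)=R\Gamma(I_\X,\cO)$.
\end{proof}

\begin{thebibliography}{SVdB}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BFK]{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019), 235--303.

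\bibitem[BFN]{BFN} D. Ben-Zvi, J. Francis and D. Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem[Bl]{Bl} A. Blanc, \emph{Topological K-theory of complex noncommutative spaces}, Compos. Math. \textbf{152} (2016), 489--555.

\bibitem[BLS]{BLS} D. Bergh, V. A. Lunts and O. M. Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. \textbf{22} (2016), 2535--2568.

\bibitem[BPT]{BPT} C. Bu, T. P\u{a}durariu and Y. Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[Br]{Br} P. Brosnan, \emph{On motivic decompositions arising from the method of Bia\l ynicki-Birula}, Invent. Math. \textbf{161} (2005), 91--111.

\bibitem[HaLa]{HaLa} M. Harada and G. D. Landweber, \emph{Surjectivity for Hamiltonian $G$-spaces in $K$-theory}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6001--6025.

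\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem[HLP]{HLP} D. Halpern-Leistner and D. Pomerleano, \emph{Equivariant Hodge theory and noncommutative geometry}, Geom. Topol. \textbf{24} (2020), 2361--2433.

\bibitem[Ke]{Ke} B. Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. \textbf{3} (1998), 231--259.

\bibitem[Ki]{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes 31, Princeton Univ. Press, 1984.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem[KP]{KP} D. Kubrak and A. Prikhodko, \emph{Hodge-to-de Rham degeneration for stacks}, arXiv:1910.12665.

\bibitem[Mo]{Mo} G. D. Mostow, \emph{Covariant fiberings of Klein spaces, II}, Amer. J. Math. \textbf{84} (1962), 466--474.

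\bibitem[Or]{Or} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[Se]{Se} G. Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES \textbf{34} (1968), 129--151.

\bibitem[SVdB]{SVdB} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, arXiv:1603.02858.

\bibitem[Ta]{Ta} G. Tabuada, \emph{Higher $K$-theory via universal invariants}, Duke Math. J. \textbf{145} (2008), 121--206.

\bibitem[Te]{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\bibitem[Th]{Th} R. W. Thomason, \emph{Equivariant algebraic vs. topological $K$-homology Atiyah--Segal-style}, Duke Math. J. \textbf{56} (1988), 589--636.

\bibitem[We]{We} C. Weibel, \emph{The Hodge filtration and cyclic homology}, $K$-Theory \textbf{12} (1997), 145--164.

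\end{thebibliography}

\end{document}
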